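\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{examples}{Examples}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Tr}{\mathcal{T}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\re}{Re}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\begin{document}
\title{The Neumann problem for the wave equation\\ on rough moving domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
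\maketitle

\begin{abstract}
We prove that the Neumann problem for the wave equation in front of a moving plane mirror is well-posed in the energy space if the velocity of the mirror is H\"older continuous of order $2/3$. In two or more space dimensions this fails for every modulus of continuity $\mathfrak m$ with $\mathfrak m(h)/h^{2/3}\to\infty$. For time-like boundaries of arbitrary shape we prove well-posedness in the class $C^{1,\al}$, $\al>1/\sqrt2$.
\end{abstract}

\section{Introduction}

A wave that is reflected by a moving wall exchanges energy with it. Even if the wall is slower than the wave, the solvability of the initial value problem therefore depends on a bound for the work done by the wall. The question is how regular the motion must be for such a bound to exist. The study of wave equations on non-cylindrical domains goes back at least to Lions~\cite{Lions}. It has been pursued in scattering theory~\cite{CS}, in dynamic fracture and debonding~\cite{DL,DT,LMRS}, and in the physics of moving mirrors (see~\cite{AFM} for the Neumann condition in that context).

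Under the Dirichlet condition the radiation pressure on the wall is the square of the normal derivative, and so has a sign. Under the Neumann condition it is an indefinite quadratic form in the tangential derivatives, and these are not controlled by the energy. Indeed, even on a smooth boundary the trace of a solution of finite energy lies in general only in $H^{2/3}$; see Tataru~\cite{Tataru} and the earlier work of Lasiecka and Triggiani~\cite{LT}.

The usual way around this difficulty is to bring the wall to rest by a change of variables. For smooth walls one then applies the theory of Ikawa~\cite{Ik1,Ik2}. A wall of class $C^{1,1}$ leads to Lipschitz coefficients, for which the energy method still works. Accordingly, the changes of variables used by Dal Maso and Lucardesi~\cite{DL} for the Neumann condition on a growing crack, and by Lazzaroni et al.~\cite{LMRS} for the Dirichlet condition, are at least $C^{1,1}$. A wall of class $C^{1,\al}$ with $\al<1$ leads to H\"older continuous coefficients. For these, Colombini, De Giorgi and Spagnolo~\cite{CDS} showed that energy estimates fail in general. To our knowledge it has remained open whether the Neumann problem is well-posed for time-like walls of class $C^{1,\al}$, for any $\al<1$, and also whether it can be ill-posed for a uniformly time-like wall of class $C^1$.

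We answer both questions. For a plane mirror we find the exact threshold, $\al=2/3$, and show that the endpoint is well-posed. For walls of arbitrary shape we prove well-posedness when $\al>1/\sqrt2$. The critical exponent for general walls thus lies between $2/3$ and $1/\sqrt2<0.708$; we do not determine it within this interval.

Several of our tools have a history. We regularise the geometry and seek energy estimates that are uniform in the regularisation, using the deformation tensor of a time-like vector field, as is done for rough metrics in~\cite{GMS}. Smoothing at a scale that depends on the frequency, and building counterexamples from parametric resonances, are ideas of~\cite{CDS}. The bilinear identity in Section~\ref{sec:mirror} is of the div-curl type of Tartar~\cite{Tartar}, and is a relativistic counterpart of the one-dimensional virial identity of Planchon and Vega~\cite{PV}.

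In Section~\ref{sec:pre} we introduce the class of domains and the notion of solution, and in Section~\ref{sec:main} we state the two theorems. Section~\ref{sec:int} relates the energy flux through the wall to integrals over thin boundary layers. The energy estimates follow in Section~\ref{sec:est}, and resonant solutions are constructed in Section~\ref{sec:res}. The theorems are proved in Section~\ref{sec:proof}, and Section~\ref{sec:concl} describes what is left open.

\section{Prerequisites}\label{sec:pre}

\subsection{Notation}

We work on Minkowski space $\R^{1+n}$, $n\ge2$, with coordinates $(t,x^1,\dots,x^n)$. We write $\ip{\cdot}{\cdot}$ for the metric of signature $(-,+,\dots,+)$, which is used to raise indices, and $|\cdot|$ for the Euclidean norm. The space-time differential is $\pa$, and $\Box=-\pa_t^2+\Delta$. For $0<\al<1$, $[f]_\al$ is the H\"older seminorm and $\|f\|_\al=\|f\|_\infty+[f]_\al$. We fix a smooth function $\vartheta:\R\to[0,1]$ that equals $1$ on $(-\infty,\frac14]$ and $0$ on $[\frac12,\infty)$. Mollifiers are smooth, even, non-negative, positive at the origin and supported in the unit ball.

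\subsection{A class of domains}

Let $\Omega=\{\rho>0\}$ and $\Gamma=\{\rho=0\}$, where $\rho\in C^1(\R^{1+n})$ satisfies, for some $\Lambda\ge1$:
\begin{enumerate}
\item[(A)] $|\pa\rho|\le\Lambda$ and $[\pa\rho]_\al\le\Lambda$;
\item[(B)] $\ip{\pa\rho}{\pa\rho}\ge1/\Lambda$ on the set $\{|\rho|\le1/\Lambda\}$.
\end{enumerate}
Thus $\Gamma$ is uniformly of class $C^{1,\al}$ and uniformly time-like. We write $\Omega_t$ for a time slice of $\Omega$, and $\Omega_I$, $\Gamma_I$ for the parts of $\Omega$, $\Gamma$ with $t\in I$.

\begin{examples}
On a finite time interval, the class contains the interior and the exterior of any bounded body whose surface sweeps out a time-like $C^{1,\al}$ hypersurface. By a \emph{mirror} we mean the case
\[
\rho=z-\varphi(t),\qquad z:=x^n,\qquad \varphi\in C^1(\R),\quad \sup|\varphi'|<1 .
\]
\end{examples}

We consider the problem
\begin{equation}\label{ibvp}
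-\Box u=f\ \text{ in }\Omega,\qquad \ip{\pa\rho}{\pa u}=0\ \text{ on }\Gamma,\qquad (u,\pa_tu)|_{t=0}=(u_0,u_1).
\end{equation}
The boundary condition is the Neumann condition in the instantaneous rest frame of the wall.

\begin{definition}
Let $u_0\in H^1(\Omega_0)$, $u_1\in L^2(\Omega_0)$ and $f\in L^2(\Omega_{(0,T)})$. A \emph{weak solution} on $(0,T)$ is a function $u\in H^1(\Omega_{(0,T)})$ with $u|_{t=0}=u_0$ such that
\begin{equation}\label{weak}
\int_{\Omega_{(0,T)}}\ip{\pa u}{\pa\phi}=\int_{\Omega_{(0,T)}}f\phi+\int_{\Omega_0}u_1\phi
\end{equation}
for all $\phi\in H^1(\Omega_{(0,T)})$ with $\phi|_{t=T}=0$. Put $\|u[t]\|^2=\int_{\Omega_t}(u^2+|\pa u|^2)$. We call \eqref{ibvp} \emph{well-posed} if, for all $T>0$ and all such data, there is exactly one weak solution, and
\begin{equation}\label{wp}
\operatorname*{ess\,sup}_{0<t<T}\|u[t]\|\le C\big(\|u_0\|_{H^1}+\|u_1\|_{L^2}+\|f\|_{L^2}\big)
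\end{equation}
with $C$ independent of the data.
\end{definition}

\subsection{Smooth boundaries}\label{sec:smooth}

Let $\rho$ be smooth. By a \emph{regular solution} we mean a real function $u\in C^\infty(\ov\Omega)$ that satisfies $\Box u=0$ and the Neumann condition, and has compact support on bounded time intervals. We use the following classical fact, which also holds with a mass term and for $n=1$.

\emph{Smooth compactly supported Cauchy data on $\ov{\Omega_t}$ that satisfy the compatibility conditions of all orders generate a unique regular solution.}

This follows from~\cite{Ik1,Ik2} by straightening the boundary locally and using the finite speed of propagation; see also~\cite[App.~A]{FS}. Such data include all pairs in $C_c^\infty(\Omega_t)$. They are dense in $H^1\times L^2$, since compatibility can be achieved by a change in an arbitrarily thin boundary layer that preserves the boundary values of $u_0$.

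\section{The main results}\label{sec:main}

\begin{theorem}[The threshold for a mirror]\label{thm:mirror}
Let $n\ge2$.
\begin{enumerate}
\item[(i)] For a mirror satisfying (A) and (B) with $\al=2/3$, problem \eqref{ibvp} is well-posed. The constant in \eqref{wp} depends only on $n$, $\Lambda$ and $T$.
\item[(ii)] Let $\mathfrak m:(0,\infty)\to(0,\infty)$ be non-decreasing with $\mathfrak m(h)/h^{2/3}\to\infty$ as $h\to0$. Then there are a time $T>0$, a mirror that is smooth for $t\ne T$ and satisfies $|\varphi'(t)-\varphi'(t')|\le C\mathfrak m(|t-t'|)$, and data $(u_0,u_1)\in H^1\times L^2$, such that \eqref{ibvp} with $f=0$ has no weak solution on $(0,T)$.
\end{enumerate}
\end{theorem}

In particular, there is a single mirror that is of class $C^{1,\al}$ for all $\al<2/3$ and drives a wave of finite energy to unbounded energy in finite time.

\begin{theorem}[Boundaries of arbitrary shape]\label{thm:general}
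If (A) and (B) hold with $\al>1/\sqrt2$, then \eqref{ibvp} is well-posed. The constant in \eqref{wp} depends only on $n$, $\al$, $\Lambda$ and $T$.
\end{theorem}

The positive statements will follow from estimates for smooth boundaries in which only the $C^{1,\al}$ bounds appear. We begin with these.

\section{Energy integrals}\label{sec:int}

A dilation makes the H\"older constant small. Throughout Sections~\ref{sec:int} and~\ref{sec:est} we therefore assume that $\rho$ is smooth and that
\begin{equation}\label{norm}
|\pa\rho|\le2\Lambda,\qquad[\pa\rho]_\al\le\eps,\qquad \ip{\pa\rho}{\pa\rho}\ge\frac1{2\Lambda}\ \text{ on }\{|\rho|\le1/\eps\},\qquad |\pa^2\rho|\le\eps\ \text{ for large }|t|.
\end{equation}
Here $\eps$ is sufficiently small in terms of $n,\al,\Lambda$. The constants implicit in $\lesssim$, $\approx$ and $O(\cdot)$ depend only on these three parameters.

For a regular solution $u$ and a smooth vector field $X$ put
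\[
Q=\ip{\pa u}{\pa u},\quad T_{ab}=\pa_au\,\pa_bu-\tfrac12g_{ab}Q,\quad E(t)=\int_{\Omega_t}|\pa u|^2,\quad \En_X(t)=\int_{\Omega_t}T(\pa_t,X),
\]
where $g$ is the Minkowski metric. Let $d\sigma$ be the Euclidean surface measure on $\Gamma$ divided by $|\pa\rho|$. The divergence theorem and the boundary condition give, for $I=[t_0,t_1]$,
\begin{equation}\label{identity}
\En_X(t_1)-\En_X(t_0)=\frac12\int_{\Gamma_I}(X\rho)\,Q\,d\sigma-\int_{\Omega_I}T_{ab}\,\pa^aX^b .
\end{equation}
A time-like field tangent to $\Gamma$ will in general have no uniform Lipschitz bound. We shall use a field that is only approximately tangent, and so we need to estimate
\[
K_I:=\sup\Big\{\Big|\int_{\Gamma_I}fQ\,d\sigma\Big|:\ \|f\|_\al\le1\Big\},\qquad |I|\le1 .
\]

\subsection{The normal derivative in a boundary layer}

The following lemma is the basis of all our estimates. Its main feature is that the constant does not depend on the ratio $H/h$.

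\begin{lemma}[Thin slabs]\label{lem:slab}
Let $(y,z)\in\R^n\times\R$ be inertial coordinates, with $z$ space-like. Let $0<4h\le H\le\frac12$, let $\varphi(y)$ be smooth with $|\pa\varphi|\le H$, and put $D(R,d)=\{|y|<R,\ 0<z-\varphi(y)<d\}$. Suppose that $u$ is smooth on the closure of $D(2,H)$, with $\Box u=0$ and the Neumann condition on $z=\varphi(y)$. Then
\[
\frac1h\int_{D(1,h)}u_z^2\le C_n\Big(\frac1H\int_{D(2,H)}u_z^2+\frac{H^3}{h^2}\int_{D(2,H)}|\pa u|^2\Big).
\]
\end{lemma}

\begin{proof}
Let $w(y,s)=u(y,s+\varphi(y))$. Write $\nabla$, $\dv$, $\Box_y$ for the Lorentzian operators in $y$, and $b=\nabla\varphi$. The problem becomes
\begin{equation}\label{flat}
q_s+\dv(\nabla w-bw_s)=0,\qquad q:=w_s-\ip b{\nabla w-bw_s},\qquad q|_{s=0}=0 .
\end{equation}
Let $Z$ and $G$ be the $L^2$ norms of $w_s$ and $\pa w$ on $\{|y|<2\}\times(0,H)$. After subtracting a constant we have $\|w\|_{L^2}\lesssim G$, by Poincar\'e's inequality on this convex set. Take $\chi\in C_c^\infty(\{|y|<2\})$ equal to $1$ for $|y|\le1$, and put $W=\chi w$, $p=\chi q$. Then
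\begin{equation}\label{system}
W_s=p+A,\qquad p_s=-\Box_yW+\dv B+C,\qquad p|_{s=0}=0,
\end{equation}
where $A=\chi(w_s-q)$, $B=\chi bw_s$, and $C$ collects the terms with derivatives of $\chi$. In $L^2$,
\[
\|A\|\lesssim HG,\qquad\|B\|\lesssim HZ,\qquad\|C\|\lesssim G,\qquad\|p\|\lesssim Z+HG .
\]

Multiplying \eqref{flat} by $w_s$ gives
\[
\pa_s\big[(1+\ip bb)w_s^2-\ip{\nabla w}{\nabla w}\big]=-2\dv\big(w_s(\nabla w-bw_s)\big).
\]
Also $\int\ip{\nabla W}{\nabla W}dy=\int(\chi^2\ip{\nabla w}{\nabla w}-w^2\chi\Box_y\chi)\,dy$. Hence the function
\[
s\mapsto\int\big[(1+\ip bb)W_s^2-\ip{\nabla W}{\nabla W}\big]dy
\]
has total variation $O(ZG)$ on $[0,H]$. Let $\theta(s)=\vartheta(s/H)$ and $\nu=\theta^2/\int_0^H\theta^2$. We compare the mean of this function over $[0,h]$ with its mean against $\nu\,ds$, and take the unitary Fourier transform in $y$. With $\varsigma=\ip\eta\eta$ this yields
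\begin{equation}\label{compare}
\frac1h\int_0^h\|W_s\|_{L^2_y}^2ds\lesssim\frac{Z^2}H+ZG+\int J_+\,d\eta,\qquad
J(\eta):=\varsigma\Big(\frac1h\int_0^h|\wh W|^2ds-\int_0^H\nu|\wh W|^2ds\Big).
\end{equation}
Define $M(\eta),R(\eta)\ge0$ by
\[
M^2=\int_0^H\big(|\wh p|^2+|\wh A|^2+H^{-2}|\wh B|^2+H^2|\wh C|^2\big)ds,\qquad
R^2=\int_0^H\big(H^2|\eta|^2|\wh W|^2+|\wh A|^2+H^2|\wh C|^2\big)ds .
\]
Then $\|M\|_{L^2}\lesssim Z+HG$ and $\|R\|_{L^2}\lesssim HG$. We claim that
\begin{equation}\label{claim}
J_+\lesssim M^2/H+R(M+R)/h .
\end{equation}
Granting this, the right side of \eqref{compare} is $\lesssim Z^2/H+HG(Z+HG)/h\lesssim Z^2/H+H^3G^2/h^2$, which proves the lemma. To prove the claim we use the equation $\wh p_s=\varsigma\wh W+i\eta\cdot\wh B+\wh C$ and distinguish three cases.

\step{Case 1: $|\varsigma|\le H^2|\eta|^2$.} Here $|J|\lesssim R^2/h$ directly.

\step{Case 2: $H^2|\eta|^2<|\varsigma|\le H^{-2}$.} Then $|\eta|\le H^{-2}$. By \eqref{system}, the oscillation of $\wh W$ on $[0,H]$ is $O(H^{1/2}M)$. Integrating the equation for $\wh p$ against $\theta$, and using $\wh p(0)=0$, gives $|\varsigma\int\theta\wh W ds|\lesssim H^{-1/2}M$. Therefore $|\varsigma|\sup|\wh W|\lesssim H^{-3/2}M$, and
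\[
|J|\le2|\varsigma|\,\sup|\wh W|\,\operatorname{osc}\wh W\lesssim M^2/H .
\]

\step{Case 3: $k:=|\varsigma|^{1/2}>1/H$.} The integral of $\pa_s\big(\theta^2\re(\wh p\,\ov{\wh W})\big)$ over $[0,H]$ vanishes. Expanding it and applying Young's inequality, we get
\[
\Big|\int\theta^2\big(\varsigma|\wh W|^2+|\wh p|^2\big)ds\Big|\le\frac{k^2}2\int\theta^2|\wh W|^2ds+O(\Sigma),\qquad \Sigma:=\frac{M^2}{(kH)^2}+R(M+R).
\]
If $\varsigma<0$, this gives $k^2\int\theta^2|\wh W|^2\lesssim M^2+\Sigma$. Since $J\le k^2\int\nu|\wh W|^2$, the claim follows. If $\varsigma>0$, it gives $\int_0^{H/4}(k^2|\wh W|^2+|\wh W_s|^2)\,ds\lesssim\Sigma$. As $H>1/k$, the Sobolev inequality shows that $k^2|\wh W|^2\lesssim k\Sigma$ on $[0,H/4]$. Hence
\[
J\le\frac{k^2}h\int_0^h|\wh W|^2ds\lesssim\min(k,1/h)\,\Sigma .
\]
This implies \eqref{claim}, because $k(kH)^{-2}\le1/H$.
\end{proof}

\begin{proposition}[Boundary layers]\label{prop:layer}
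Let $B_1\subset B_2$ be concentric balls in $\R^{1+n}$ of radii $1$ and $2$. For $0<\ell\le1$ and $h=\ell^{1+\al}$, every smooth solution of the homogeneous Neumann problem satisfies
\[
\int_{B_1\cap\{0<\rho<h\}}\ip{\pa\rho}{\pa u}^2\lesssim\ell^{2\al}\int_{B_2\cap\Omega}|\pa u|^2 .
\]
\end{proposition}

\begin{proof}
Let $G^2$ be the integral on the right, and let $F(h,R)$ be the integral on the left with $B_R$ in place of $B_1$. Put $\gamma=2\al/(1+\al)<1$, so that $\ell^{2\al}=h^\gamma$. We first show that, for small $h$ and $\kappa$,
\begin{equation}\label{recursion}
F(\kappa h,R)\le C\kappa F(h,R+C\ell)+C\kappa^{-1}h^\gamma G^2\qquad\text{if }R+C\ell\le2,
\end{equation}
with $C$ independent of $\kappa$.

At a point of $\Gamma$ choose inertial coordinates $(y,z)$, centred there, in which $\pa\rho$ at that point is a positive multiple of $dz$. By \eqref{norm}, this can be done with a uniformly bounded Lorentz transformation. Within distance $O(\ell)$ of the point, $\Gamma$ is a graph $z=\varphi(y)$, and
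\[
|\pa\varphi|\lesssim\eps\ell^\al,\qquad \rho\approx z-\varphi(y),\qquad\ip{\pa\rho}{\pa u}=c_0u_z+O(\ell^\al|\pa u|),\quad c_0\approx1 .
\]
Choose $c_1$ small and $C_1$ large so that $z-\varphi<c_1h$ implies $\rho<h$, and $\rho<\kappa h$ implies $z-\varphi<C_1\kappa h$. Rescale lengths by $1/\ell$ and apply Lemma~\ref{lem:slab} with the two thicknesses $c_1\ell^\al$ and $C_1\kappa\ell^\al$. Its hypotheses hold when $\eps$ and $\kappa$ are small. Now sum over a maximal $c\ell$-separated subset of $\Gamma\cap B_{R+\ell}$, with $c$ a small constant. The inner slabs cover $B_R\cap\{0<\rho<\kappa h\}$ and the outer slabs have bounded overlap. This proves \eqref{recursion}.

Fix $\kappa$ with $C\kappa\le\kappa^\gamma/2$. Let $h_j=\kappa^jh_0=\ell_j^{1+\al}$, $R_0=2$ and $R_{j+1}=R_j-C\ell_j$, where $h_0$ is so small that all $R_j\ge1$. The numbers $a_j=h_j^{-\gamma}F(h_j,R_j)$ satisfy $a_0\lesssim G^2$ and $a_{j+1}\le a_j/2+O(G^2)$. They are therefore $O(G^2)$, and monotonicity in $h$ completes the proof.
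\end{proof}

\subsection{The flux through the boundary}

For $0<\ell\le1$ let $\rho_\ell$ be the mollification of $\rho$ at scale $\ell$. On $\{|\rho|\le1/\eps\}$ define a vector field and a function by
\[
N_\ell^a=\pa^a\rho_\ell/\ip{\pa\rho_\ell}{\pa\rho_\ell},\qquad d_\ell=N_\ell\rho-1 .
\]
By \eqref{norm},
\begin{equation}\label{Nbounds}
|N_\ell|\lesssim1,\qquad|\pa N_\ell|\lesssim\eps\ell^{\al-1},\qquad|d_\ell|\lesssim\eps\ell^\al,\qquad[d_\ell]_\al\lesssim\eps .
\end{equation}
In boundary integrals we replace $d_\ell$ by $\vartheta(|\rho|)d_\ell$, which obeys the same bounds on all of $\R^{1+n}$.

Let $h=\ell^{1+\al}$ and $0\le\rho(x)\le2h$. The backward flow of $N_\ell$ from $x$ reaches $\Gamma$ after a time $r(x)\in[\rho(x)/2,2\rho(x)]$, at a point $\pi(x)$. Clearly $N_\ell r=1$, and $\pi$ is constant along the flow. For times $O(h)$ the differential of the flow is $\mathrm{Id}+O(h\ell^{\al-1})$. Differentiating $\rho(\pi(x))=0$ therefore gives
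\begin{equation}\label{rbounds}
\pa r=\pa\rho+O(\ell^\al),\qquad|\pa\pi|\lesssim1 .
\end{equation}
Finally, if $\|f\|_\al\le1$, differences of successive mollifications give a decomposition over $\mu=1,2,4,\dots$,
\begin{equation}\label{LP}
f=\sum_\mu f_\mu,\qquad\|f_\mu\|_\infty\lesssim\mu^{-\al},\qquad\|\pa f_\mu\|_\infty\lesssim\mu^{1-\al}.
\end{equation}

\begin{lemma}[Boundary flux]\label{lem:flux}
Let $|I|\le1$ and let $E_I$ be the supremum of $E$ over $I+[-2,2]$. Put
\[
\Phi_\ell(f)=\int_{\Gamma_I}f(1+d_\ell)Q\,d\sigma,\qquad S_\ell(f)=\frac1h\int_{\Omega_I}(f\circ\pi)\,\vartheta'(r/h)\,Q .
\]
\begin{enumerate}
\item[(i)] For smooth $f$, we have $|\Phi_\ell(f)|\lesssim\big(\ell^\al\|\pa f\|_\infty+\ell^{\al-1}\|f\|_\infty\big)E_I+|S_\ell(f)|$.
\item[(ii)] If $\ell(\mu)=\mu^{-c}$ with $c\ge1/3$, then $K_I\le2\sup_{\|f\|_\al\le1}\sum_\mu|\Phi_{\ell(\mu)}(f_\mu)|$.
\end{enumerate}
\end{lemma}

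\begin{proof}
(i) Apply \eqref{identity} to $X=F\vartheta(r/h)N_\ell$, where $F=f\circ\pi$. The terms at the end points of $I$ are $O(\|f\|_\infty E_I)$. Since $N_\ell F=0$ and $N_\ell r=1$,
\[
T_{ab}\pa^aX^b=\vartheta\,\ip{\pa F}{\pa u}N_\ell u+\frac{F\vartheta'}h\Big(\ip{\pa r}{\pa u}N_\ell u-\frac Q2\Big)+F\vartheta\,T_{ab}\pa^aN_\ell^b .
\]
By \eqref{rbounds} and the definition of $N_\ell$, both $|N_\ell u|$ and $|\ip{\pa r}{\pa u}|$ are $\lesssim|\ip{\pa\rho}{\pa u}|+\ell^\al|\pa u|$. Summing Proposition~\ref{prop:layer} over unit balls, we see that their $L^2$ norms on $\Omega_I\cap\{\rho<h\}$ are $O(\ell^\al E_I^{1/2})$. The assertion follows from the Cauchy--Schwarz inequality, \eqref{Nbounds} and $\ell^{2\al}/h=\ell^{\al-1}$.

(ii) We have $\int_{\Gamma_I} fQ\,d\sigma=\sum_\mu\Phi_{\ell(\mu)}(f_\mu)-\int_{\Gamma_I}\big(\sum_\mu f_\mu d_{\ell(\mu)}\big)Q\,d\sigma$. By \eqref{Nbounds} and \eqref{LP},
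\[
\sum_\mu\|f_\mu d_{\ell(\mu)}\|_\al\lesssim\eps\sum_\mu\big(\ell(\mu)^\al+\mu^{-\al}\big)\lesssim\eps .
\]
So the last integral is at most $K_I/2$ in modulus. Since $u$ is regular, $K_I$ is finite and this term can be absorbed.
\end{proof}

\section{Energy estimates}\label{sec:est}

\subsection{Boundaries of arbitrary shape}

\begin{proposition}\label{prop:general}
Assume \eqref{norm} with $\al>1/\sqrt2$. Then $E(t)\lesssim e^{|t-t_0|}E(t_0)$ for every regular solution and all $t,t_0$.
\end{proposition}

\begin{proof}
In Lemma~\ref{lem:flux} take $\ell(\mu)=\mu^{-1/(1+2\al)}$ and use the trivial bound $|S_\ell(f)|\lesssim h^{-1}\|f\|_\infty E_I$. As $\mu\ell^\al=1/h=\mu^{(1+\al)/(1+2\al)}$, we obtain
\[
K_I\lesssim E_I\sum_\mu\mu^{(1-2\al^2)/(1+2\al)}\lesssim E_I .
\]
Now let $X=\pa_t-\vartheta(\eps\rho)(\pa_t\rho_1)N_1$ on $\Omega$. The vector $(\pa_t\rho_1)N_1$ is the orthogonal projection of $\pa_t$ onto a space-like line. Hence $X$ is bounded and future-directed with $\ip XX\le-1$, and so $\En_X\approx E$. Moreover $|\pa X|\lesssim\eps$. On $\Gamma$ we have $X\rho=\pa_t(\rho-\rho_1)-d_1\pa_t\rho_1$, and this function has $C^\al$ norm $O(\eps)$. By \eqref{identity}, the oscillation of $\En_X$ on $I$ is $O(\eps E_I)$.

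The number $M=\sup_te^{-|t-t_0|}E(t)$ is finite. Indeed, for large $|t|$ we may define $X$ with $\rho$ in place of $\rho_1$. By \eqref{norm} that field is tangent to $\Gamma$ and has $|\pa X|\lesssim\eps$, so Gronwall's lemma shows that $E$ grows at most like $e^{C\eps|t|}$. Adding the oscillations over the intervals between $t_0$ and $t$, we now get
\[
E(t)\le CE(t_0)+C\eps Me^{|t-t_0|}.
\]
Hence $M\le2CE(t_0)$ for small $\eps$.
\end{proof}

\subsection{Mirrors}\label{sec:mirror}

For a mirror, the Fourier transform in $x^1,\dots,x^{n-1}$ leads to the family of problems
\begin{equation}\label{KG}
u_{tt}-u_{zz}+\la^2u=0\ \text{ for }z>\varphi(t),\qquad u_z+vu_t=0\ \text{ for }z=\varphi(t),\qquad v:=\varphi' .
\end{equation}
We need an estimate that is uniform in $\la$.

\begin{proposition}\label{prop:mirror}
Let a mirror satisfy \eqref{norm} with $\al=2/3$, let $\la\ge1$, and let $u$ be a regular solution of \eqref{KG}. Then $\En(t):=\frac12\int(u_t^2+u_z^2+\la^2u^2)\,dz$ satisfies $\En(t)\lesssim\En(t')$ for $|t-t'|\le1$.
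\end{proposition}

We first fix notation and derive the proposition from two lemmas. We may take $t,t'\in[0,1]$. Multiplying $v-v(0)$ by a cut-off function equal to $1$ near $[0,1]$, we may assume that $v=v(0)$ outside $[-1,2]$. This changes $\eps$ by a constant factor.

Use the coordinates $(t,s)$, where $s=z-\varphi(t)\ge0$, and let $D$ be the time derivative at fixed $s$. Denote the Cartesian derivatives by $p=u_t$ and $w=u_z$, and put
\[
q=w+vp,\qquad e=\tfrac12(p^2+w^2+\la^2u^2),\qquad j=-pw,\qquad L=\tfrac12(p^2-w^2-\la^2u^2).
\]
Then $q=0$ at $s=0$, and \eqref{KG} gives
\begin{equation}\label{laws}
De+\pa_sF=0,\qquad Dj+\pa_sG=0,\qquad 2L=D(up)-\pa_s(uq),
\end{equation}
with the fluxes
\begin{equation}\label{fluxes}
F=j-ve=-pq+vL,\qquad G=e-\la^2u^2-vj=wq+L .
\end{equation}
Thus $\En=\int e\,ds$ and the momentum $P=\int j\,ds$ satisfy
\begin{equation}\label{work}
P'=L|_{s=0},\qquad\En'=vP',\qquad|P|\le\En .
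\end{equation}
The function $\En-v(0)P\approx\En$ is constant on either side of $[-1,2]$. We may therefore normalise $u\neq0$ so that $\sup_t\En=1$.

Put $\omega=\la^{2/3}$. In the rest of this section a bar denotes convolution in $t$, at fixed $s$, with a mollifier $k$ of scale $1/\omega$. Define
\[
K=\sup_{|I|\le1}\ \sup_{\|f\|_{2/3}\le1}\Big|\int_IfP'\,dt\Big|,\qquad
\Tr=\la^{-2/3}\sup_{|I|\le1}\int_I\sup_s\bar e\ dt .
\]

\begin{lemma}[Flux from traces]\label{lem:K}
$K\lesssim1+\Tr$.
\end{lemma}

\begin{lemma}[Traces from flux]\label{lem:T}
$\Tr$ is finite, and $\Tr^3\lesssim1+\Tr+K$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:mirror}]
The two lemmas give $\Tr\lesssim1$, and then $K\lesssim1$. By \eqref{work}, $(\En-v(0)P)'=(v-v(0))P'$, and $\|v-v(0)\|_{2/3}\lesssim\eps$. Hence $\En-v(0)P$ has oscillation $O(\eps)$ on $\R$. Its supremum is $\approx1$, so $\En\approx1$ everywhere.
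\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:K}]
The function $U=\sqrt2\,u\cos\la x^1$ solves the wave equation in $\R^{1+2}$. The means of $|\pa U|^2$ and $\ip{\pa U}{\pa U}$ with respect to $x^1$ are $2e$ and $-2L$. Since Proposition~\ref{prop:layer} is local, Lemma~\ref{lem:flux} and its proof apply to $U$ and to functions $f=f(t)$, with integrals in $x^1$ replaced by means. We take $\ell(\mu)=\mu^{-3/5}$, so that $h=1/\mu$. Note that
\begin{equation}\label{surface}
\int_Ie(t,s)\,dt\lesssim\la^{2/3}\Tr\qquad\text{for every }s\ge0 .
\end{equation}
For $\mu>\la$, the case $s=0$ gives $|\Phi_\ell(f_\mu)|\lesssim(\la/\mu)^{2/3}\Tr$.

For $\mu\le\la$, Lemma~\ref{lem:flux}(i) gives $|\Phi_\ell(f_\mu)|\lesssim\mu^{-1/15}+|S_\ell(f_\mu)|$. The weight $\Psi=h^{-1}(f_\mu\circ\pi)\vartheta'(r/h)$ in $S_\ell$ is supported in $0<s\le1/\mu$, and satisfies $|\Psi|\lesssim\mu^{1/3}$ and $|\pa\Psi|\lesssim\mu^{4/3}$. Write $\ip{\pa U}{\pa U}=\pa^a(U\pa_aU)$ and integrate by parts. Since $|U||\pa U|\lesssim e/\la$, \eqref{surface} yields
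\[
|S_\ell(f_\mu)|\lesssim\mu^{1/3}\la^{-1}+\mu^{4/3}\,\mu^{-1}\,\la^{-1}\,\la^{2/3}\Tr\le(\mu/\la)^{1/3}(1+\Tr).
\]
The sum of these bounds over dyadic $\mu$ is $O(1+\Tr)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:T}]
We estimate the determinant $\mathcal D=\bar e\,\bar G-\bar j\,\bar F$ of the two averaged conservation laws from below and from above.

In an average evaluated at time $t$, we write $v_0$ for the constant $v(t)$. On the support of the kernel we have $|v-v_0|\le\eps\omega^{-2/3}\le\delta:=\eps\la^{-1/3}$. Let $\tilde e$ be the mean of $e(\cdot,s)$ over $[t-1/\omega,t+1/\omega]$. Then $\bar e\lesssim\tilde e$, and $\tilde e$ is dominated by a bounded number of time translates of $\bar e$. Put
\[
\varrho=\la^2\,\ov{u^2},\qquad Y=|\pa_s\varrho|/\la,\qquad Z=\la^{-1/3}\tilde e .
\]
Since $\int\tilde e\,ds\lesssim1$, we have
\begin{equation}\label{Zbound}
\int_I\!\int Z^2\,ds\,dt\lesssim\Tr\qquad(|I|\lesssim1).
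\end{equation}

\step{Step 1: The averaged fluxes.}
By \eqref{laws}, $\bar F=D\int_s^\infty\bar e$ and $\bar G=D\int_s^\infty\bar j$. Letting $D$ fall on the kernel, we find
\[
|\bar F|+|\bar G|\lesssim\omega,\qquad|\pa_s\bar F|+|\pa_s\bar G|+|D\varrho|\lesssim\omega\tilde e=\la Z .
\]
By \eqref{fluxes}, $(1-v^2)e=\la^2u^2+G+vF$ and $(1-v^2)j=v\la^2u^2+F+vG$. We average these identities and replace $v$ by $v_0$, at a cost of $O(\delta\bar e)$. In the first identity this error can be absorbed. We obtain
\begin{equation}\label{ebar}
\bar e\lesssim\varrho+\omega,\qquad\bar j=j^\flat+O(\delta\bar e),\qquad j^\flat:=\frac{v_0\varrho+\bar F+v_0\bar G}{1-v_0^2}.
\end{equation}
Here $|j^\flat|\lesssim\bar e$ and $|\pa_sj^\flat|\lesssim\la(Y+Z)$. As $\la^2u^2\le2\la^2\int|uw|\,ds\lesssim\la$, \eqref{ebar} also shows that $\Tr<\infty$.

\step{Step 2: A pointwise lower bound.}
Insert $e=p^2-L$ and \eqref{fluxes} into $\mathcal D$, and use $p^2-w^2-L=L+\la^2u^2$. The result is
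\[
\mathcal D=\big(\ov{p^2}\ \ov{wq}-\ov{pw}\ \ov{pq}\big)+\bar L^2+\varrho\bar L-\bar L\,\ov{(v-v_0)pw}-\bar jR,\qquad R:=\ov{(v-v_0)L}.
\]
At a given point $(t,s)$ write $w=cp+w^\perp$, with a constant $c$ such that $\ov{pw^\perp}=0$. The first bracket then equals
\[
\ov{p^2}\ \ov{w^\perp q}=\ov{p^2}\ \ov{w^\perp\big(w^\perp+(v-v_0)p\big)}\ge-\delta^2\bar e^2 .
\]
Similarly $\bar L^2-\bar L\,\ov{(v-v_0)pw}\ge-\delta^2\bar e^2$. Since $|R|\le\delta\bar e$, \eqref{ebar} now gives
\begin{equation}\label{lower}
\mathcal D\ge\varrho\bar L-j^\flat R-CZ^2 .
\end{equation}

\step{Step 3: The term $j^\flat R$.}
Let $v^\sharp$ be the mollification of $v$ at scale $1/\la$. Then $|v-v^\sharp|\lesssim\la^{-2/3}$ and $|Dv^\sharp|\lesssim\la^{1/3}$, and $|v^\sharp-v_0|\lesssim\la^{-1/3}$ on the support of the kernel. By \eqref{laws},
\[
2R=\ov{(v^\sharp-v_0)D(up)}-\pa_s\ov{(v^\sharp-v_0)uq}+O(\la^{-2/3}\bar e).
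\]
We have $|up|+|uq|\lesssim e/\la$. An integration by parts inside the average shows that the first term is $O(\la^{-2/3}\tilde e)$. The function $\ov{(v^\sharp-v_0)uq}$ is $O(Z/\la)$ and vanishes at $s=0$. Integrating by parts in $s$, we conclude that
\begin{equation}\label{Rterm}
\Big|\int j^\flat R\,ds\Big|\lesssim\int(YZ+Z^2)\,ds .
\end{equation}

\step{Step 4: The term $\varrho\bar L$.}
Given $I$ with $|I|\le1$, let $\chi\ge0$ be a translate of a fixed function in $C_c^\infty(\R)$, with $\chi=1$ on $I$. By \eqref{laws} and $q|_{s=0}=0$,
\[
2\iint\chi\varrho\bar L=\iint\chi\big(\pa_s\varrho\ \ov{uq}-D\varrho\ \ov{up}\big)-\iint\chi'\varrho\,\ov{up}.
\]
In the last integral $|\varrho\,\ov{up}|\lesssim Z^2$. Since $w=\pa_su$ and $p=Du-vw$, Step~1 gives
\[
2\la^2\,\ov{up}=-v_0\pa_s\varrho+O(\la Z),\qquad2\la^2\,\ov{uq}=(1-v_0^2)\pa_s\varrho+O(\la Z).
\]
Therefore $\pa_s\varrho\,\ov{uq}-D\varrho\,\ov{up}=\frac12(1-v_0^2)Y^2+O(YZ+Z^2)$. We combine this with \eqref{Zbound}, \eqref{lower} and \eqref{Rterm}, and absorb the terms $\chi YZ$. This gives
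\begin{equation}\label{Ybound}
\iint\chi Y^2\lesssim\Big|\iint\chi\mathcal D\Big|+\Tr .
\end{equation}

\step{Step 5: The upper bound.}
Let $a=\int_s^\infty\bar e$ and $b=\int_s^\infty\bar j$. Then $\mathcal D=D(a\,\pa_sb)-\pa_s(a\,Db)$, and $|\int a\,\pa_sb\,ds|\le1$. With $g=\chi\bar P$, \eqref{work} gives
\[
\iint\chi\mathcal D=\int\chi\,\bar\En\,\bar P'\,dt+O(1)=-\int\bar g\,v\,P'\,dt+O(1).
\]
We split the last integral as
\[
\int\bar g\,vP'\,dt=\frac12\int\chi v\,(\bar P^2)'\,dt+\int fP'\,dt,\qquad f(t):=\int k(t-t')g(t')\big(v(t)-v(t')\big)dt' .
\]
The function $f$ is supported in an interval of length $O(1)$, and $|f|\lesssim\omega^{-2/3}$. For $|\tau|\le1/\omega$ we have $|f(t+\tau)-f(t)|\lesssim|\tau|^{2/3}+\omega^{1/3}|\tau|$. Hence $\|f\|_{2/3}\lesssim1$, and $|\int fP'|\lesssim K$.

For the other term we use three standard facts on Besov spaces on $\R$ (see~\cite{Triebel}). The dual of $B^{-2/3}_{1,1}$ is $C^{2/3}$. The norm of a function $\psi$ in $B^{1/3}_{1,1}$ is equivalent to $\|\psi\|_{B^{-2/3}_{1,1}}+\|\psi'\|_{B^{-2/3}_{1,1}}$. It is also equivalent to
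\[
\|\psi\|_{L^1}+\int|\tau|^{-4/3}\|\psi(\cdot+\tau)-\psi\|_{L^1}\,d\tau .
\]
Let $\chi_1$ be a cut-off function equal to $1$ within distance $2$ of the support of $\chi$. The first two facts and $|P|\le1$ give $\|\chi_1P\|_{B^{1/3}_{1,1}}\lesssim1+K$. By the third, the same bound holds for $\ov{\chi_1P}$ and, this function being bounded, for its square. By duality, $|\int\chi v(\bar P^2)'|\lesssim1+K$. Together with \eqref{Ybound}, this proves
\begin{equation}\label{Yfinal}
\int_I\!\int Y^2\,ds\,dt\lesssim1+\Tr+K .
\end{equation}

\step{Step 6: The trace.}
Since $\int\varrho\,ds\le2$, we have $\sup_s\varrho^{3/2}\le\frac32\int\varrho^{1/2}|\pa_s\varrho|\,ds\lesssim\la(\int Y^2ds)^{1/2}$. By \eqref{ebar},
\[
\la^{-2/3}\sup_s\bar e\lesssim1+\Big(\int Y^2ds\Big)^{1/3}.
\]
Now integrate over $I$ and use H\"older's inequality and \eqref{Yfinal}.
\end{proof}

\section{Resonant solutions}\label{sec:res}

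A uniformly accelerated mirror carries waves of frequency $\la$ in a layer of thickness $\la^{-2/3}$. We amplify such a wave by superposing a small vibration of twice its frequency.

Introduce coordinates $t=e^\xi\sinh\tau$, $z=e^\xi\cosh\tau$, and describe the mirror by $\xi=b(\tau)$. The choice $b=0$ corresponds to $\varphi_0(t)=\sqrt{1+t^2}$. Problem \eqref{KG} becomes
\begin{equation}\label{rindler}
\mathcal Pu:=u_{\tau\tau}-u_{\xi\xi}+\la^2e^{2\xi}u=0,\qquad u_\xi+b'u_\tau=0\ \text{ at }\xi=b(\tau).
\end{equation}
Let $-\gamma<0$ be the largest zero of the derivative $\Ai'$ of the Airy function. In this section we put
\[
\kappa=(2\la^2)^{1/3},\qquad\omega=(\la^2+\gamma\kappa^2)^{1/2},\qquad\beta=\frac{2\gamma}{\omega\kappa}\approx\la^{-5/3}.
\]
Let $J\subset[0,1]$ be a closed interval with left end point $\tau_0$, and let $J^-$, $J^+$ be its open left and right halves. For $\chi\in C_c^\infty(J^-)$ we take
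\begin{equation}\label{vibration}
b(\tau)=-\beta\chi(\tau)\sin2\omega\tau .
\end{equation}
The velocity of the resulting mirror is $\varphi'=(\tanh\tau+b')/(1+b'\tanh\tau)$. For fixed $\chi$ and large $\la$, the function $\varphi'-\varphi_0'$ is thus $O(\la^{-2/3})$, and its derivative is $O(\la^{1/3})$. Hence
\begin{equation}\label{modulus}
|(\varphi'-\varphi_0')(t+h)-(\varphi'-\varphi_0')(t)|\le C_\chi\min\big(|h|^{2/3},\la^{-2/3}\big).
\end{equation}

\begin{lemma}[Approximate solutions]\label{lem:res}
Fix $\chi$ and let $M=\int\chi$. For large $\la$ there is a smooth function $u$, compactly supported in $z$ and satisfying the boundary condition in \eqref{rindler}, with the following properties.
\begin{enumerate}
\item[(i)] The $L^2$ norm of $\mathcal Pu$ over $\{t\in\sinh J,\ z>\varphi(t)\}$ is $o(\la^{2/3})$.
\item[(ii)] $\En(t)^{1/2}\approx\la^{2/3}$ for $t=\sinh\tau_0$, and $\En(t)^{1/2}\approx e^M\la^{2/3}$ for $t\in\sinh J^+$, with absolute constants.
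\end{enumerate}
\end{lemma}

\begin{proof}
Constants in $O(\cdot)$ may depend on $\chi$. Let $\psi(\xi)=\Ai(\kappa\xi-\gamma)$, $\eta(\xi)=\Ai'(\kappa\xi-\gamma)$ and $\mathcal H=-\pa_\xi^2+\la^2(1+2\xi)-\omega^2$. Airy's equation gives
\[
\mathcal H\psi=0,\qquad\mathcal H\eta=-\kappa^2\psi,\qquad\psi'(0)=\eta(0)=0,\qquad\eta'(0)=-\gamma\kappa\psi(0).
\]
Define
\[
a(\tau)=\exp\int_{-\infty}^\tau\chi,\qquad a_1=-\frac{2\omega}{\kappa^2}\chi a=O(\la^{-1/3}),\qquad a_3=-\frac{\omega\beta\psi(0)}{\sqrt8}\chi a=O(\la^{-2/3}),
\]
and
\[
\tilde u=\vartheta(\la^{1/2}\xi)\Big(a\psi\cos\omega\tau+a_1\eta\sin\omega\tau+a_3\sin(\sqrt8\,\omega\xi)\sin3\omega\tau\Big).
\]

We first estimate $\mathcal P\tilde u$ in $L^2_\xi$. For the first two terms the cut-off contributes $O(\la^{-N})$ for every $N$, by the decay of $\Ai$. Their leading contributions, $-2\omega a'\psi\sin\omega\tau$ and $-\kappa^2a_1\psi\sin\omega\tau$, cancel. The remaining contributions come from $a''$, $\omega a_1'$, $a_1''$ and $\la^2(e^{2\xi}-1-2\xi)$. They have norm $O(\la^{2/3}\kappa^{-1/2})=O(\la^{1/3})$. For the third term we use
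\[
(\pa_\tau^2-\pa_\xi^2+\omega^2)\big(\sin(\sqrt8\,\omega\xi)\sin3\omega\tau\big)=0
\]
and the bound $\la^2e^{2\xi}-\omega^2=O(\la^{3/2})$ on the support. Including the terms with derivatives of $a_3$ and of the cut-off, its contribution is $O(\la^{3/2-2/3})$ on an interval of length $O(\la^{-1/2})$. It therefore has norm $O(\la^{7/12})$.

Next we consider the boundary condition. At $\xi=0$ we have
\[
\tilde u_\xi=\omega^2\beta\chi a\psi(0)(\sin\omega\tau-\sin3\omega\tau),\qquad
b'\tilde u_\tau=2\omega^2\beta\chi a\psi(0)\cos2\omega\tau\sin\omega\tau+O(\la^{-2/3}),
\]
and the two explicit expressions add up to zero. Also $|b|=O(\la^{-5/3})$, $\tilde u_{\xi\xi}=O(\la^{4/3})$ and $\tilde u_{\tau\xi}=O(\la^{5/3})$. By Taylor's formula, the defect $g(\tau)=(\tilde u_\xi+b'\tilde u_\tau)(\tau,b(\tau))$ is $O(\la^{-1/3})$. In each of the terms that make up $g$, a derivative in $\tau$ costs at most a factor $\la$, so $g^{(i)}=O(\la^{i-1/3})$ for $i\le2$. The function
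\[
u=\tilde u-\frac{g}{1-b'^2}\,(\xi-b)\,\vartheta\big(\la(\xi-b)\big)
\]
satisfies the boundary condition exactly. The correction changes $\mathcal P\tilde u$ by $O(\la^{2/3})$ on an interval of length $1/\la$. Altogether $\|\mathcal Pu\|_{L^2_\xi}=O(\la^{7/12})$, uniformly in $\tau$, which proves (i).

Up to $o(\la^{2/3})$, the energy norm of $u$ is that of $a\psi\cos\omega\tau$, in which the $\xi$-derivative and $a'$ are negligible. The remaining energy density is comparable to $\la^2a^2\psi^2$, and $\int_0^\infty\psi^2d\xi\approx\la^{-2/3}$. On the support of $u$ we have $\tau=\operatorname{arsinh}t+O(\la^{-1/2})$. Hence $a=1$ on the slice $t=\sinh\tau_0$, and $a=e^M$ for $t\in\sinh J^+$. This proves (ii).
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\begin{proof}[Proof of Theorems~\ref{thm:mirror}(i) and~\ref{thm:general}]
\ \par
\step{Step 1: Regularisation.}
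Replacing $\rho(x)$ by $\rho(\delta x)/\delta$ multiplies $[\pa\rho]_\al$ by $\delta^\al$, and enlarges the set in (B) to $\{|\rho|\le1/(\Lambda\delta)\}$. After this dilation put
\[
\rho^{(k)}=\rho_1+\vartheta(|t|/k)(\rho_{1/k}-\rho_1),\qquad\Omega^{(k)}=\{\rho^{(k)}>0\}.
\]
The $C^{1,\al}$ norm of $\rho^{(k)}-\rho$ is $O(\delta^\al)$, and so is $|\pa^2\rho_1|$. If $\delta$ is small in terms of $n,\al,\Lambda$, every $\rho^{(k)}$ therefore satisfies \eqref{norm}. Moreover, $\rho^{(k)}\to\rho$ in $C^1$ on bounded time intervals, and $\rho^{(k)}$ is a mirror if $\rho$ is.

\step{Step 2: Uniform estimates.}
Regular solutions on $\Omega^{(k)}$ satisfy $\|u[t]\|\le C\|u[t']\|$ for $t,t'\in[0,T]$, with $C=C(n,\al,\Lambda,T)$.

For $\al>1/\sqrt2$ this follows from Proposition~\ref{prop:general} and Gronwall's lemma. Indeed, the trace inequality holds uniformly on the slices and gives $|\frac d{dt}\int u^2|\lesssim\int u^2+E$.

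For a mirror, take the Fourier transform in $x^1,\dots,x^{n-1}$. At a frequency of length $\la\ge1$, apply Proposition~\ref{prop:mirror} to the real and imaginary parts. For $\la<1$, regard $(1-\la^2)u$ as a source in the equation with mass $1$, and use Duhamel's formula and Gronwall's lemma. Plancherel's theorem then gives the claim.

By Duhamel's formula and the density statement in Section~\ref{sec:smooth}, the problem on $\Omega^{(k)}$ has, for all data, a weak solution satisfying \eqref{wp} with a constant independent of $k$.

\step{Step 3: Existence.}
Extend $u_0$ boundedly to $H^1(\R^n)$, and extend $u_1$ and $f$ by zero. Let $u^{(k)}$ be the corresponding solutions on $\Omega^{(k)}$. Along a subsequence, the extensions by zero of $u^{(k)}$ and $\pa u^{(k)}$ converge weak-$*$ in $L^\infty(0,T;L^2)$. The limits are the extensions by zero of $u$ and $\pa u$, for some $u\in H^1(\Omega_{(0,T)})$ that obeys \eqref{wp}. Local weak convergence in $H^1$ gives $u|_{t=0}=u_0$. Identity \eqref{weak} passes to the limit for $\phi\in C_c^\infty(\{t<T\})$. These functions are dense in the space of test functions, because $\Omega_{(0,T)}$ is a Lipschitz domain.

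\step{Step 4: Uniqueness.}
Let $u$ be a weak solution with zero data. By Step~3 with time reversed, there is a weak solution $\phi$ with source $u$ and vanishing Cauchy data at $t=T$. Each of $u$ and $\phi$ is an admissible test function for the problem solved by the other. Hence $\int u^2=\int\ip{\pa\phi}{\pa u}=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mirror}(ii)]
Modify $\varphi_0$ for $|t|\ge2$ so that it is smooth, with $\sup|\varphi_0'|<1$ and $\varphi_0''$ bounded.

\step{Step 1: Exact resonant solutions.}
Fix $J$ and $\chi$, and let $u$ be as in Lemma~\ref{lem:res}. Take $\zeta\in C_c^\infty(\R^{n-1})$ with $\|\zeta\|_{L^2}=1$, and consider
\[
u(t,z)\,\cos(\la x^1)\,R^{-(n-1)/2}\zeta(x^1/R,\dots,x^{n-1}/R).
\]
This function satisfies the Neumann condition. If $R=R(\la)$ is large enough, its norm at time $t$ is comparable to $\En(t)^{1/2}$, and it solves the wave equation for $t\in\sinh J$ up to an error that is $o(\la^{2/3})$ in $L^2$. By \eqref{modulus}, the mirrors \eqref{vibration} satisfy (A) and (B) with $\al=2/3$ and with $\Lambda$ independent of $\la$. Part~(i) of the theorem therefore removes the error at a cost of $o(\la^{2/3})$. For all large $\la$ we obtain an exact solution $U\ne0$ with
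\begin{equation}\label{growth}
\|U[t]\|\ge c\,e^{M}\|U[\sinh\tau_0]\|\qquad(t\in\sinh J^+),
\end{equation}
where $c>0$ does not depend on $J$ or $\chi$.

\step{Step 2: The mirror.}
For $k\ge1$ let $J_k=[1-2^{-k},1-2^{-k-1}]$ and $t_k=\sinh(1-2^{-k})$, and let $T=\sinh1$. We insert a vibration \eqref{vibration} on each $J_k$, choosing the parameters $\chi_k,\la_k$ inductively.

Suppose that the mirror has been fixed for $t\le t_k$. It is smooth there, so all data at time $t_k$ can be propagated backwards, with $\|U[0]\|\le C_k\|U[t_k]\|$ for some $C_k$. Choose $\chi_k$ so that $M_k=\int\chi_k$ satisfies
\[
c\,e^{M_k}|J_k^+|^{1/2}\ge kC_k .
\]
The hypothesis on $\mathfrak m$ implies that $\sup_{h>0}\min(h^{2/3},\la^{-2/3})/\mathfrak m(h)\to0$ as $\la\to\infty$. We may thus choose $\la_k$ so large that \eqref{growth} holds, that the right side of \eqref{modulus} is at most $2^{-k}\mathfrak m(|h|)$, and that the velocity is changed by at most $2^{-k-1}(1-\sup|\varphi_0'|)$. The perturbations are summable in $C^1$. The resulting mirror is smooth for $t\ne T$, satisfies $\sup|\varphi'|<1$, and has the required modulus of continuity.

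\step{Step 3: The data.}
Let $S_k:H^1\times L^2\to H^1(\Omega_{(0,t_{k+1})})$ be the solution operator for $f=0$. It is well defined and bounded, since the mirror is smooth on $[0,t_{k+1}]$. By Step~2, $\|S_k\|\ge k$. The uniform boundedness principle yields data $(u_0,u_1)$ with $\sup_k\|S_k(u_0,u_1)\|_{H^1}=\infty$. By uniqueness, a weak solution on $(0,T)$ with these data would restrict to $S_k(u_0,u_1)$ for every $k$. It could then not belong to $H^1(\Omega_{(0,T)})$.
\end{proof}

\section{Conclusion}\label{sec:concl}

The Neumann problem for the wave equation does not require bounded acceleration or curvature of the wall, although straightening the wall produces coefficients that are only H\"older continuous. On the other hand, in two or more space dimensions it is not enough that the wall be time-like and of class $C^1$.

For a mirror the dividing line is $C^{1,2/3}$. The exponent has the same origin in both halves of Theorem~\ref{thm:mirror}. A wave of frequency $\la$ can stay within distance $\la^{-2/3}$ of the wall, and a resonant velocity of amplitude $\la^{-\al}$ then amplifies it at the rate $\la^{2/3-\al}$. The bound $\Tr\lesssim1$ of Section~\ref{sec:mirror} says that, on average in time, a mirror of class $C^{1,2/3}$ cannot confine the wave more tightly.

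For walls of arbitrary shape, the range $2/3\le\al\le1/\sqrt2$ remains open. The proof of Lemma~\ref{lem:T} rests on two conservation laws in one space dimension, and we have not been able to localise it in the tangential variables.

\end{document}
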